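\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dist}{\operatorname{dist}}

\title{FO Model Checking of Dynamic Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study FO model checking of interval graphs whose representation changes by insertions and deletions of intervals. Ganian et al.\ showed that an FO property can be tested in time $O(n\log n)$ if the lengths of the intervals come from a fixed finite set. We show that it can be \emph{maintained} in worst-case time $O(\log n)$ per update, which is optimal. For all representations that avoid a fixed permutation, we obtain amortized time $\log n\,(\log\log n)^{O(1)}$, and the optimal $O(\log n)$ if the family of all intervals ever inserted avoids it. These results extend to order-invariant FO with modular counting. On the other hand, every infinite set of lengths makes even the static problem AW[*]-hard.
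\end{abstract}

\section{Introduction}

Algorithmic meta-theorems provide a single algorithm for all problems that can be stated in a given logic. For first order (FO) logic, the study of sparse graphs led from the linear time algorithm of Seese~\cite{See} for bounded degree to the algorithm of Grohe, Kreutzer and Siebertz~\cite{GKS} for nowhere dense classes. An early result on dense graphs is due to Ganian, Hlin\v{e}n\'y, Kr\'al', Obdr\v{z}\'alek, Schwartz and Teska~\cite{GHK}. It concerns \emph{$L$-interval graphs}, the intersection graphs of intervals whose lengths lie in a set $L$. Their main theorem states that, for finite $L$, every FO property and every successor-invariant FO property can be tested in time $O(n\log n)$ when the $n$ intervals are given. They also proved hardness for sets $L$ that are efficiently dense in an open set.

The tractability of this static problem has since been fully explained. Gajarsk\'y et al.~\cite{Pos} derived it from a result on posets of bounded width, and Bonnet et al.~\cite{TwI} subsumed both under bounded twin-width. A hereditary class of interval graphs has bounded twin-width exactly when it is monadically dependent, and FO model checking is then fixed parameter tractable~\cite{TwVIII}. Recently, Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT26} gave an $O(n^{3+\varepsilon})$ algorithm for every monadically dependent class of graphs.

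Much less is known when the input changes. FO properties can be maintained in constant time on structures of bounded degree~\cite{BKS}, subgraph counts in polylogarithmic amortized time on classes of bounded expansion~\cite{DT}, and MSO properties in logarithmic amortized time on graphs of bounded tree-width~\cite{Kor}. The dynamic structure of Bosek et al.~\cite{Bos} for twin-ordered matrices gives access to individual entries. None of these results applies to model checking of interval graphs, where inserting one interval may create a linear number of edges.

Our first main result (Theorem~\ref{thm:finite}) says that, for finite $L$, every FO property can be maintained under insertions and deletions of intervals in \emph{worst-case time $O(\log n)$} per update. The algorithm is deterministic, and it also handles order-invariant FO with modular counting. The hidden constant depends on the property and on the number of lengths, but not on their values. Inserting the intervals one by one recovers the theorem of Ganian et al.

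Our second main result (Theorem~\ref{thm:general}) removes the restriction on the lengths. We only assume that there is a permutation $\pi$ such that no pairwise intersecting intervals have their left and right end points ordered according to $\pi$. This covers, for example, representations of bounded nesting depth and laminar families, and every monadically dependent class of interval graphs has such representations. We achieve amortized time $O(\log n\,(\log\log n)^{\kappa})$, where $\kappa$ depends only on the quantifier rank. If the family of all intervals ever inserted avoids $\pi$, the amortized time is $O(\log n)$. We do not know whether the factor $(\log\log n)^\kappa$ or the amortization can be removed in general.

Both algorithms maintain a hierarchy of partitions of the line, together with logical information on their parts. This information consists of the local types of Gajarsk\'y, Pilipczuk, Przybyszewski and Toru\'nczyk~\cite{GPPT}, which reformulate the method of~\cite{TwI}; see~\cite{TwV} for modular counting. We keep them small by storing only realized types, as in~\cite{DMT26}. The static construction of the hierarchy goes back to Guillemot and Marx~\cite{GM}. Our contribution lies in maintaining the hierarchy. The difficulty is that splitting one part can force further splits, on the same level and on other levels, and a constant factor lost on each level would give polynomial update time.

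On the negative side, time $\Omega(\log n)$ per update is necessary already for unit intervals. We also show that FO model checking of $L$-interval graphs is AW[*]-hard for every infinite $L$, and that the assumption on the representation in Theorem~\ref{thm:general} is unlikely to be replaceable by an assumption on the graph.

Section~\ref{sec:prelim} fixes the notation and the computational model. Section~\ref{sec:types} develops local types and derives a static linear time algorithm. The two dynamic algorithms are presented in Sections~\ref{sec:finite} and~\ref{sec:general}, and the lower bounds in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

A \emph{representation} is a finite family $\RR$ of non-empty intervals $[x,y)$, each of which may carry a color from a fixed finite set. It is an \emph{$L$-representation} if all lengths lie in $L$. An \emph{update} inserts an interval or deletes one, specified by a pointer. The representation is initially empty, and $n$ denotes its current size. We use a RAM that adds, subtracts and compares reals at unit cost. All our algorithms are deterministic.

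Ties between end points are resolved symbolically. If the $t$-th inserted interval is $v=[x,x+\lambda)$, we place its end points at
\[
\ell(v)=(x,1,\lambda,t)\qquad\text{and}\qquad r(v)=(x+\lambda,0,-\lambda,t)
\]
in the lexicographically ordered group $\mathbb{R}^4$, which we call \emph{the line} from now on. All end points are then distinct, and $u$ and $v$ intersect if and only if $\ell(u)<r(v)$ and $\ell(v)<r(u)$. Moreover, $r(v)-\ell(v)$ depends only on the length of $v$. The two end points of an interval are \emph{mates}.

A family of intervals \emph{contains} a permutation $\pi$ of $\{1,\dots,k\}$ if it has members $v_1,\dots,v_k$ with
\[
\ell(v_1)<\dots<\ell(v_k)<r(v_{\pi^{-1}(1)})<\dots<r(v_{\pi^{-1}(k)}).
\]
Otherwise it \emph{avoids} $\pi$. Intervals of equal length are never nested, so an $L$-representation avoids the decreasing permutation of length $|L|+1$.

\subsection{First Order Properties}

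The logic FO+MOD extends FO by quantifiers stating that the number of witnesses has a given residue modulo a given integer. The \emph{diagram} of a representation is the structure formed by its end points, their order, the mate relation and the colors. A representation \emph{satisfies} a sentence if its diagram does. The intersection graph, ordered by the left end points, is FO definable in the diagram. Hence our results on diagrams apply to all FO, successor-invariant FO and order-invariant FO+MOD properties of the graph. A \emph{subdiagram} is induced by a set of end points, some of which may lose their mates.

A class $\CC$ of graphs is \emph{monadically dependent} if there is no FO formula $\mu(x,y)$ such that every graph is an induced subgraph of the graph defined by $\mu$ on some vertex-colored member of $\CC$. We say that a graph \emph{displays} $\pi$ if it has distinct vertices $u_i,x_i,y_i$, $1\le i\le k$, such that $x_i$ is adjacent to $u_j$ exactly when $j\le i$, and $y_i$ is adjacent to $u_j$ exactly when $\pi(j)\ge i$. The next lemma is well known; compare the transversal pairs in~\cite{TwVIII}.

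\begin{lem}\label{lem:display}
If every permutation is displayed by a member of $\CC$, then $\CC$ is not monadically dependent.
\end{lem}

\begin{proof}
Color the three groups of vertices. Comparing neighborhoods defines two linear orders on the vertices $u_j$, which are related by $\pi$. Choose $\pi$ so that these are the row-by-row and the column-by-column order of a square array. Once the first row and the first column are colored, lying in the same row and lying in the same column are definable. Coloring the diagonal and the ones of an adjacency matrix then defines an arbitrary graph on the diagonal.
\end{proof}

\subsection{Partitions}

A finite set of points of the line, called \emph{cuts}, determines a \emph{partition} $P$ into \emph{blocks}, each closed on the left and open on the right. Fix a (sub)diagram. The \emph{degree} $\deg_P(I)$ of a subset $I$ of the line is the number of blocks that contain the mate of an end point from $I$. It is subadditive in $I$, and it does not increase when cuts are removed. The degree of $P$ is the maximum degree of its blocks.

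Two blocks, possibly equal, are \emph{linked} if an end point in one has its mate in the other. We write $\dist_P$ for the distance in the graph of links. The distance between two tuples of end points is the least distance between blocks containing their entries.

A \emph{hierarchy} is a sequence of partitions $P_0,\dots,P_h$, called \emph{levels}, each refining the next. The blocks of $P_{i-1}$ inside a block of $P_i$ are its \emph{children}. Every block stores its parent, its children in order, and a list of the blocks linked to it.

\begin{lem}\label{lem:sparse}
For every $\pi$ there is an integer $c\ge1$ such that $\sum_{X\in P}\deg_P(X)\le c|P|$ for every partition $P$ and every subdiagram of a representation avoiding $\pi$.
\end{lem}

\begin{proof}
Marcus and Tardos~\cite{MT} proved that, for every permutation matrix $M$, there is $c_M$ such that every $m\times m$ zero-one matrix with more than $c_Mm$ ones has a submatrix with ones at all the ones of $M$. Let $M$ have ones at $(i,\pi(i)+1)$ for $i\le k$ and at $(k+1,1)$. Consider the matrix with a one at $(i,j)$ if $i<j$ and the $i$-th and $j$-th blocks are linked. In an occurrence of $M$, the entry $(k+1,1)$ forces all the rows to precede all the columns, so the other entries yield $\pi$. Thus $c=2\lceil c_M\rceil+1$ works.
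\end{proof}

From now on, $c$ denotes this constant for the avoided permutation.

\begin{lem}\label{lem:contract}
Given a sorted subdiagram with $n$ end points of a representation avoiding $\pi$, and a partition $P$, one can compute in time $O(n+|P|)$ a hierarchy $P_0,\dots,P_h$ of refinements of $P$ with the following properties. Every block of $P_0$ has at most one end point, every level has degree at most $8c$, every block has at most two children, $\sum_i|P_i|=O(n+|P|)$ and $|P_h|<2|P|$.
\end{lem}

\begin{proof}
Obtain $P_0$ from $P$ by cutting at all end points. Suppose that $P_i$ has $m\ge2|P|$ blocks. Pair up consecutive blocks inside each block of $P$, which gives at least $(m-|P|)/2\ge m/4$ pairs. Merge every pair whose degrees sum to at most $8c$. By Lemma~\ref{lem:sparse}, at most $m/8$ pairs are not merged. The resulting partition $P_{i+1}$ has at most $7m/8$ blocks and degree at most $8c$, and it is computed together with its links in time $O(m)$.
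\end{proof}

\subsection{Global Rebuilding}\label{sec:rebuild}

It suffices to design, for each power of two $N\ge2$, a data structure that is created empty in time $O(\log N)$ and processes at most $N$ updates. This is the standard method of global rebuilding~\cite{Ove}, which we recall.

Divide time into periods. A period that starts with $n$ intervals lasts $\lfloor n/4\rfloor+1$ updates, and at its start we create a new structure with $N=\Theta(n+1)$. Each update is applied to both the old and the new structure, and in addition four of the old intervals are copied to the new one. At the end of the period, the new structure is complete and replaces the old one. Each structure lives for two periods, always holds a subfamily of the current representation, and receives $O(n+1)$ updates. So time $t(N)$ per update, or time $N\,t(N)$ in total, gives worst-case, respectively amortized, update time $O(t(n))$ for the functions $t$ that we consider.

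\section{FO Model Checking}\label{sec:types}

Fix an FO+MOD sentence $\Phi$ of quantifier rank $q$, and let $p$ be a common multiple of its moduli. In the multisets below we remember only which elements occur and their multiplicities modulo $p$. This information suffices to form unions and images under maps.

Let $P$ be a partition and $\bar a$ a non-empty tuple of end points. For $k\le q+1-|\bar a|$, we define the \emph{type} $\tp^k_P(\bar a)$ as follows. The type $\tp^0_P(\bar a)$ consists of the atomic formulas satisfied by $\bar a$ and the blocks containing its entries. For $k\ge1$, the type $\tp_P^k(\bar a)$ consists of $\tp_P^{k-1}(\bar a)$ and the multiset of the types
\[
\tp^{k-1}_P(\bar az)\qquad\text{over all end points $z$ with }\dist_P(\bar a,z)\le 2^{k-1}.
\]
The \emph{table} of a block is the multiset of the types $\tp^q_P(z)$ of its end points. If $P$ has a single block, then all distances are zero, and $\Phi$ can be evaluated from the table by induction on subformulas.

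\begin{lem}\label{lem:types}
The following holds for every partition $P$.
\begin{enumerate}
\item[(i)] Deleting end points at distance more than $2^k$ from $\bar a$ does not change $\tp^k_P(\bar a)$.
\item[(ii)] If $\dist_P(\bar a,\bar b)>2^k$, then $\tp^k_P(\bar a\bar b)$ can be computed from $\tp^k_P(\bar a)$ and $\tp^k_P(\bar b)$.
\item[(iii)] If $P$ refines $P'$, then $\tp^k_{P'}(\bar a)$ can be computed from $\tp^k_P(\bar a)$, given the two partitions, their links and the tables of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $k$. In the inductive steps, only the multiset needs attention.

(i) The case $k=0$ is clear. The deletion does not change the set of end points $z$ within distance $2^{k-1}$ from $\bar a$, and the deleted points are at distance more than $2^{k-1}$ from each such $\bar az$.

(ii) For $k=0$, no entry of $\bar a$ equals, or is the mate of, an entry of $\bar b$, and their order is the order of their blocks. Let $k\ge1$. An end point $z$ within distance $2^{k-1}$ from $\bar a\bar b$ is within this distance from exactly one of the two tuples, say $\bar a$. Then $\dist_P(\bar az,\bar b)>2^{k-1}$. By induction, $\tp_P^{k-1}(\bar a\bar bz)$ is computed from $\tp_P^{k-1}(\bar az)$ and $\tp_P^{k-1}(\bar b)$, after reordering the entries. The types $\tp_P^{k-1}(\bar az)$ are listed with their multiplicities in $\tp^k_P(\bar a)$.

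(iii) For $k=0$, replace each block by the block of $P'$ containing it. Let $k\ge1$, and note that $\dist_{P'}\le\dist_P$. The end points $z$ with $\dist_{P'}(\bar a,z)\le2^{k-1}$ are of two kinds. For those with $\dist_P(\bar a,z)\le2^{k-1}$, the types $\tp_P^{k-1}(\bar az)$ are listed in $\tp^k_P(\bar a)$. The others fill whole blocks of $P$, which we find from the links. The tables of these blocks give the types $\tp_P^{k-1}(z)$, and (ii) gives $\tp_P^{k-1}(\bar az)$. In both cases we obtain $\tp_{P'}^{k-1}(\bar az)$ by induction.
\end{proof}

The next lemma allows us to use partitions whose degree is not constant.

\begin{lem}\label{lem:cost}
Consider a subdiagram of a representation avoiding $\pi$.
\begin{enumerate}
\item[(i)] Let $P$ refine $P'$, let both have degree at most $D$, and let each block of $P'$ have at most $B$ children in $P$. The table of a block of $P'$ can be computed from the tables of $P$ in time $O((DB)^{\kappa_0})$, where $\kappa_0$ depends only on $q$.
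\item[(ii)] If the $n$ end points are sorted and $P$ has $O(1)$ blocks, then the tables of $P$ can be computed in time $O(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that, in a partition $P$ of degree at most $D$, every type and every table has size polynomial in $D$. By Lemma~\ref{lem:types}(i), we may delete all end points at distance more than $2^q$ from the tuple or block in question. After merging consecutive emptied blocks, $P$ has $m=O(D^{2^q})$ blocks. Lemma~\ref{lem:contract} gives a refinement $P^*$ of degree at most $8c$ with fewer than $2m$ blocks.

Tuples whose entries lie in prescribed blocks of $P^*$ have $O(1)$ types with respect to $P^*$, because these types mention only $O(1)$ nearby blocks. By Lemma~\ref{lem:types}(iii), they determine the types with respect to $P$. Hence only $O(m^{q+1})$ types with respect to $P$ occur. Types and tables are multisets of types nested to depth at most $q+1$, so their size is polynomial in $m$, with exponent depending only on $q$.

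For (i), apply the procedure of Lemma~\ref{lem:types}(iii) to all entries of the tables of the children. It handles only types of actual tuples, its recursion depth is bounded in terms of $q$, and each call visits $O(D^{2^q}B)$ blocks. This gives the claimed time.

For (ii), take the hierarchy of Lemma~\ref{lem:contract}. Each table of $P_0$ depends on at most two end points. Use (i) to compute the tables of $P_1,\dots,P_h$ and finally those of $P$, each in constant time.
\end{proof}

Now suppose that one interval is inserted or deleted, and that the partition changes as well. A block of the new partition is \emph{touched} if it is not a block of the old partition, or if it contains an end point of this interval.

\begin{lem}\label{lem:touch}
Only the touched blocks and the blocks linked to them can change their links. Only the blocks within distance $2^q$ from a touched block can change their tables. Here links and distances refer to the state after the update.
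\end{lem}

\begin{proof}
An untouched block has the same end points as before, with the same mates. If all these mates lie in untouched blocks, then its links are unchanged. So if no touched block is within distance $2^q$ from $X$, then the blocks within this distance and their contents are the same as before. Lemma~\ref{lem:types}(i) applies.
\end{proof}

We close this section with the static problem. Its tractability is known~\cite{TwVIII,DMT26}, and the linear bound below could also be assembled from~\cite{GM,TwI,TwV,TwVIII}. We include the short proof because it shows the scope of our assumption on representations.

\begin{thm}\label{thm:static}
Let $\CC$ be a monadically dependent class of interval graphs. There is a permutation $\pi$ such that every representation of a graph from $\CC$, given with sorted end points, can be turned in time $O(n)$ into a representation of the same graph avoiding $\pi$. Every order-invariant FO+MOD property can be tested on $\CC$ in time $O(n)$ from any such representation, and in time $O(n+|E|)$ from the graph alone.
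\end{thm}

\begin{proof}
Split the sorted end points into maximal runs of left end points and of right end points, and number the intervals. Reorder each run according to the run containing the mate, breaking ties by the numbers of the intervals. This takes time $O(n)$ by bucket sort and preserves the graph. Afterwards, two intervals whose left (or right) end points share a run are not nested.

By Lemma~\ref{lem:display}, some permutation $\rho$ is displayed by no graph in $\CC$. Obtain $\pi$ by replacing each entry of $\rho$ with a decreasing pair of consecutive entries. Suppose that the new representation contains $\pi$, and let $u_i\supset v_i$ be the intervals of the $i$-th pair. Some interval $x_i$ ends between $\ell(u_i)$ and $\ell(v_i)$, and some interval $y_{\rho(i)}$ starts between $r(v_i)$ and $r(u_i)$. The vertices $u_i,x_i,y_i$ display $\rho$, a contradiction.

Now apply Lemma~\ref{lem:cost}(ii) to the partition with one block. If only the graph is given, a representation with sorted end points is found in linear time~\cite{BL}.
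\end{proof}

\section{Finite Sets of Lengths}\label{sec:finite}

\begin{thm}\label{thm:finite}
For every finite set $L$ of positive reals and every FO+MOD sentence $\Phi$, there is a data structure that maintains whether an $L$-representation satisfies $\Phi$ in worst-case time $O(\log n)$ per update. The hidden constant depends only on $|L|$ and $\Phi$.
\end{thm}

Fix $N$ as in Section~\ref{sec:rebuild} and put $T=\lceil\log_2(N+1)\rceil$. There is a set $\Sigma=-\Sigma$ of $s=2|L|$ shifts such that the mate of every end point $x$ lies in $x+\Sigma$. We first construct a partition whose cuts are spread in roughly the same way as their shifted copies. Its blocks are called \emph{buckets}.

This is a form of fractional cascading~\cite{CG}, and we schedule the work by the greedy rule familiar from cup and pebble games~\cite{DS,DR,Bro}. To keep the number of shifted cuts per bucket constant, we announce each cut in $T$ small steps before making it.

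\begin{lem}\label{lem:buckets}
There is a constant $K$, depending only on $s$, such that a growing set $C$ of cuts with the following properties can be maintained in worst-case time $O(T)$ per update. Each update adds at most one cut. Each bucket contains at most $KT$ end points and, for each $\sigma\in\Sigma$, at most $K$ points of $C+\sigma$.
\end{lem}

\begin{proof}
Put
\[
\beta=(3/2)^{1/(s+2)},\qquad \alpha=2(s+2),\qquad\theta=2(2\alpha+s)T .
\]
We place \emph{tokens} on the line and never remove them. A bucket may have a \emph{planned cut}, and it has a \emph{progress}, which is zero if no cut is planned. Its \emph{load} is the number of its tokens minus $\alpha$ times its progress.

Deletions affect neither the tokens nor the cuts. At an insertion, we select a bucket $X$ of maximum load and place a token at each of the two new end points. If the load of $X$ at the time of selection exceeded $\theta$, we also \emph{serve} $X$ as follows.
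\begin{enumerate}
\item If $X$ has no planned cut, plan one at the position of its $(\theta/2+1)$-th token from the left.
\item Place one token at $x+\sigma$ for each $\sigma\in\Sigma$, where $x$ is the planned cut, and increase the progress of $X$ by one.
\item If the progress has reached $T$, add $x$ to $C$. The two new buckets have no planned cuts.
\end{enumerate}

We claim that no position is planned twice, and that at least $2\alpha T$ tokens of $X$ lie on each side of a planned cut. Assume that this holds so far. Then every position carries at most $sT+1$ tokens. When $x$ is planned, $X$ has more than $\theta$ tokens. At least $\theta/2-sT=2\alpha T$ of them lie strictly to the left of $x$, and at least $\theta/2$ lie at $x$ or to its right. In particular, $x$ is not a cut yet. Since a plan is kept until it is carried out, $x$ has not been planned before. This proves the claim.

Consider the potential $\Psi=\sum_Y\beta^{\operatorname{load}(Y)}$, summed over all buckets. Suppose that a bucket of maximum load $w$ is served. The $s+2$ new tokens increase $\Psi$ by at most $\beta^w(\beta^{s+2}-1)=\beta^w/2$. Increasing the progress decreases $\Psi$ by at least $\beta^w(1-\beta^{-\alpha})=\frac59\beta^w$. If the bucket is then split, each half has at least $2\alpha T$ fewer tokens than the whole. Its load is therefore smaller than that of the whole by at least $\alpha T\ge\alpha$. As $2\beta^{-\alpha}<1$, the split decreases $\Psi$ too.

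So $\Psi$ does not increase at an insertion with service. After an insertion without service, all loads are at most $\theta+2$. Hence $\Psi\le(N+1)\beta^{\theta+2}$ at all times, and every bucket has at most
\[
\theta+2+\log_\beta(N+1)+\alpha T\le KT
\]
tokens, for a suitable $K$. Every end point carries a token, and every point of $C+\sigma$ carries at least $T$ tokens. The two bounds follow.

We keep the buckets in two balanced search trees, ordered by position and by load. Each bucket keeps sorted lists of its tokens and end points, and each end point has a pointer to its bucket. An update changes $O(1)$ buckets and takes time $O(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $P_0$ be the partition into buckets. Above it we maintain the levels $P_1,\dots,P_h$ of a weight-balanced B-tree~\cite{AV}, where $h=\lceil\log_4(N+1)\rceil$. The \emph{weight} of a block is the number of its buckets. A block of $P_i$ has weight at most $2\cdot4^i$, and at least $4^i/2$ unless it is the only block of its level.

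When a bucket is split, we go through its ancestors from the bottom. An ancestor on level $i$ whose weight exceeds $2\cdot4^i$ is split at the boundary between children that is closest to its middle. The children have weight at most $4^i/2$, so both halves satisfy the bounds. Thus an update splits at most one block per level, every block has at most $16$ children, and $P_h$ has a single block.

All levels have bounded degree. Indeed, let $X\in P_i$ and $\sigma\in\Sigma$. By Lemma~\ref{lem:buckets}, $X$ contains at most $2K4^i$ points of $C-\sigma$. So $X+\sigma$ meets at most $2K4^i+1$ buckets, and hence at most $4K+4$ blocks of $P_i$. Therefore $\deg_{P_i}(X)\le s(4K+4)$.

An update touches $O(1)$ blocks on each level. By Lemma~\ref{lem:touch}, only $O(1)$ lists of links and $O(1)$ tables per level must be recomputed, which we do from the bottom up. The links of a bucket are found by scanning its $O(T)$ end points. Its table depends only on the $O(1)$ buckets within distance $2^q$, and Lemma~\ref{lem:cost}(ii) applied to their end points computes it in time $O(T)$. On the higher levels, links and tables are computed from the level below in constant time by Lemma~\ref{lem:cost}(i). Finally, the table of $P_h$ decides $\Phi$. The total time is $O(T+h)=O(\log N)$.
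\end{proof}

\section{Representations Avoiding a Permutation}\label{sec:general}

\begin{thm}\label{thm:general}
Let $\pi$ be a permutation and $\Phi$ an FO+MOD sentence.
\begin{enumerate}
\item[(i)] If the representation avoids $\pi$ after every update, then the truth of $\Phi$ can be maintained in amortized time $O(\log n\,(\log\log n)^\kappa)$ per update, where $\kappa$ depends only on the quantifier rank of $\Phi$.
\item[(ii)] If the family of all intervals ever inserted avoids $\pi$, then it can be maintained in amortized time $O(\log n)$ per update.
\end{enumerate}
\end{thm}

Part (ii) applies whenever the intervals are drawn from a prescribed family that avoids $\pi$, and this family need not be known to the algorithm. It also applies to any sequence of insertions whose result avoids $\pi$.

We can no longer predict where the mates of future end points will lie, so a few updates may raise the degrees on all levels. A block of large degree has to be split, and the new cut must be present on all lower levels. Pushing it down may force new splits there. On the other hand, if a level uses only the cuts of the level below, it may have to copy the splits made there. We balance the two effects by assigning to each level a \emph{floor}, a lower level from which it takes its cuts. With floors arranged as in a Fenwick tree~\cite{Fen}, each of the $h$ levels receives cuts from only $O(\log h)$ levels.

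\subsection{The Algorithm}

Fix $N$ as in Section~\ref{sec:rebuild}. Let $2^h=2N$ and $m_j=2^{h-j}$. For $i\ge1$, let $\nu(i)$ be the exponent of the largest power of two dividing $i$. The floor $f(i)$ of level $i$ and a parameter $g$ are chosen as
\[
\begin{array}{lll}
f(i)=i-2^{\nu(i)},& g=1+\lfloor\log_2h\rfloor&\text{for part (i)},\\
f(i)=0,& g=1&\text{for part (ii)}.
\end{array}
\]
In both cases, $f(i)<j\le i$ implies $f(j)\ge f(i)$. We put
\[
\delta=24cg,\qquad D=3\delta,\qquad B=80g .
\]

We maintain a hierarchy $P_0,\dots,P_h$ with sets of cuts $C_0\supseteq\dots\supseteq C_h$, all initially empty. The degree of a subset of a block of $P_i$ is taken with respect to $P_i$. Some blocks on positive levels are marked as \emph{tied}, subject to the following invariant.
\begin{itemize}
\item[(T)] A tied block of $P_j$ is also a block of $P_{f(j)}$, and it is tied on all the levels $f(j)+1,\dots,j$.
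\end{itemize}
In particular, a tied block has a single child.

To \emph{request a cut $x$ on level $i$} means the following. We add $x$ to all the sets $C_0,\dots,C_i$ from which it is missing. Then we add it to $C_{i+1},C_{i+2},\dots$ for as long as the block containing $x$ on the next level is tied. Both halves of a tied block remain tied. This preserves (T): if $x$ is interior to a tied block of $P_j$, then it is added to all or to none of the levels $f(j),\dots,j$.

When an interval is inserted, we request cuts at its two end points on level $0$. A deletion only removes the two end points from the diagram. So $|C_0|\le m_0$, and each block of $P_0$ has at most one end point.

A block is \emph{overfull} if it has more than $B$ children or degree more than $D$. After each update, and as long as an overfull block exists, we take the lowest level $i$ containing one and perform a \emph{repair step}.
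\begin{enumerate}
\item[(a)] If a block of $P_i$ has more than $B$ children, request on level $i$ the cut that follows its first $B/2$ children.
\item[(b)] Otherwise, take a block $X\in P_i$ of degree more than $D$. Let $Y$ be the first block of $P_{f(i)}$ inside $X$ such that the part of $X$ up to and including $Y$ has degree at least $\delta$.
\begin{enumerate}
\item[(b1)] If the rest of $X$ has degree at least $\delta$, request on level $i$ a cut at the right end of $Y$.
\item[(b2)] Otherwise, request on level $i$ cuts at those ends of $Y$ that are interior to $X$, and tie $Y$ on the levels $f(i)+1,\dots,i$.
\end{enumerate}
\end{enumerate}
After each insertion and each repair step, we check the sizes of the levels. If $|C_j|>m_j$ for some $j$, we take the least such $j$ and \emph{reset} the levels $j,\dots,h$, removing all their cuts and ties. Step (b2) and resets preserve (T), and $|C_j|\le m_j+2$ holds at all times.

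We record three consequences of the choice of $i$. The block being repaired is not tied, since the degree of a tied block is at most that of its child, which is not overfull. In (b), the degree of $Y$ is at most $D$ for the same reason; so $Y\ne X$, and every repair step adds a cut to $C_i$. In (b2), the degree of $Y$ exceeds $D-2\delta=\delta$ by subadditivity.

\subsection{Counting the Cuts}

Consider any finite initial part of the execution. Let $A_j$ be the number of times a cut is added to $C_j$, and let $Q_j$ be the number of cuts requested on level $j$ by repair steps. A \emph{phase} of level $j$ is a maximal period during which it is not reset. Within such a phase, $C_j$ and $C_{j-1}$ only grow.

\begin{claim}\label{cl:phase}
Consider a phase of a level $j\ge1$, at the end of which $|C_j|=a$ and $|P_{j-1}|=b$. Let $u$ intervals be inserted during the phase. Then steps (a) request at most $2b/B$ cuts on level $j$ during the phase, and steps (b) request at most $6(ca+u)/\delta$. Under the assumption of part (ii), the term $u$ can be omitted.
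\end{claim}

\begin{proof}
We may assume that $a\ge1$. Let $\hat P$ be the final state of $P_j$, and let $\hat\RR$ consist of all intervals present at some time in the phase. Write $\hat d(I)$ for the degree of $I$ with respect to $\hat P$ and $\hat\RR$. It bounds the degree of $I$ on level $j$ throughout the phase. The family $\hat\RR$ arises from a family avoiding $\pi$ by adding $u$ intervals. By Lemma~\ref{lem:sparse},
\[
W:=\sum_{X\in\hat P}\hat d(X)\le c(a+1)+2u\le 2(ca+u).
\]
In part (ii), $\hat\RR$ itself avoids $\pi$, and so $W\le2ca$.

The sum $\sum_{X\in P_j}\min(\hat d(X),\delta)$ does not decrease when a block is split, because $\hat d$ is subadditive. It increases by $\delta$ in each step (b1), and its final value is at most $W$. So there are at most $W/\delta$ such steps.

The sets $Y$ tied in steps (b2) on level $j$ are pairwise disjoint, since a tied region stays tied for the rest of the phase and each $Y$ is taken from an untied block. Each of them is a union of blocks of $\hat P$ and satisfies $\hat d(Y)\ge\delta$. So there are at most $W/\delta$ such steps, and each requests at most two cuts. Altogether, steps (b) request at most $3W/\delta$ cuts.

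For steps (a), repeat the argument for (b1), replacing $\hat d(X)$ with the number of final blocks of $P_{j-1}$ inside $X$, and $\delta$ with $B/2$.
\end{proof}

\begin{claim}\label{cl:fenwick}
In part (i), $A_j\le5N$ for all $j$.
\end{claim}

\begin{proof}
We first show that a cut $x$ requested by a repair step on level $i$ is added only to levels $j$ with $|j-i|<2^{\nu(i)}$. The cut already belongs to $C_{f(i)}$, which gives the lower limit. For the upper limit, let $j=i+2^{\nu(i)}$ and suppose that $j\le h$. Then $\nu(j)>\nu(i)$, and so $f(j)<i$. The block containing $x$ on level $i$ is not tied. By (T), neither is the one on level $j$, and the cut stops below this level.

For a fixed value of $\nu(i)$, the ranges $|j-i|<2^{\nu(i)}$ are disjoint. Hence each level receives cuts from the repair steps of at most $g$ levels, in addition to at most $2N$ cuts requested on level $0$. With $A=\max_jA_j$, we get
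\begin{equation}\label{eq:A}
A\le 2N+g\max_i Q_i .
\end{equation}

A reset caused by level $j$ is preceded by more than $m_j$ additions to $C_j$ in its current phase. So the number of phases of level $i$ is at most
\[
1+\sum_{j\le i}\frac{A_j}{m_j}\le1+\frac{2A}{m_i}.
\]
In each of them, $b\le m_{i-1}+3\le5m_i$. Summing Claim~\ref{cl:phase} over the phases and using $m_i\le N$ gives
\[
Q_i\le\frac{6c(A+N)}{\delta}+\frac{10m_i}{B}\Bigl(1+\frac{2A}{m_i}\Bigr)\le\frac{A+N}{4g}+\frac{N+2A}{8g}.
\]
Together with \eqref{eq:A}, this yields $A\le 2N+\frac38N+\frac12A$, and so $A\le5N$.
\end{proof}

\begin{claim}\label{cl:union}
In part (ii), no reset occurs and $A_j\le m_j$ for all $j$.
\end{claim}

\begin{proof}
Consider an initial part of the execution without resets. Blocks of $P_0$ have degree at most one, so step (b2) never occurs and no block is tied. Hence $A_j\le\sum_{i\ge j}Q_i$ for $j\ge1$. A step (a) on level $i$ is possible only if $A_{i-1}\ge1$, and then $|P_{i-1}|\le2A_{i-1}$. So Claim~\ref{cl:phase} gives $Q_i\le A_i/4+A_{i-1}/20$.

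Let $M=\max_j2^jA_j$. For $j\ge1$,
\[
A_j\le\sum_{i\ge j}\Bigl(\frac14+\frac1{10}\Bigr)2^{-i}M\le\frac7{10}\,2^{-j}M .
\]
Thus $M=A_0\le2^h$, which means that $A_j\le m_j$ for all $j$. In particular, the condition for the first reset is never met.
\end{proof}

The claims hold for every initial part of the execution, and every repair step adds a cut. It follows that the repairs after each update terminate.

\subsection{Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
With each link from a block $X$ to a block $Z$, we store the first and the last end point in $X$ whose mate lies in $Z$. If $X$ has at most $B$ children and the level below has correct links and no overfull block, then $X$ has at most $DB$ links. They can be computed from the links of its children in time $(DB)^{O(1)}$.

Each level has two queues. The first holds the blocks with more than $B$ children. The second holds the blocks awaiting \emph{inspection}, which consists of recomputing the links and performing step (b) if the degree exceeds $D$. A block enters the second queue in three situations:
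\begin{itemize}
\item it is created, by a reset or as one of the two halves of a split block;
\item it gains or loses an end point;
\item a created block, at its first inspection, turns out to be linked to it.
\end{itemize}
We always serve the lowest level with a non-empty queue, giving priority to its first queue. The links of a block can become incorrect only if its end points change or a block linked to it is split. So a level whose queues are empty has correct links and no overfull block, and the repair steps are performed in the required order.

An update locates its two end points on all levels in time $O(Bh)$ and causes $O(h)$ inspections directly. Each addition of a cut to a level causes $O(DB)$ inspections. Splitting the block itself takes time $O(B)$: either it has $O(B)$ children, or we are in step (a) and only detach the first $B/2$ of them.

In step (b), the block $Y$ is the one that contains the $\delta$-th smallest of the first end points stored with the links of $X$. We find it by descending to level $f(i)$. The stored last end points then give the degree of the rest of $X$. So a repair step on level $i$ takes additional time $(DB)^{O(1)}(i-f(i))$, which also pays for passing over the empty queues of the lower levels afterwards. A reset caused by level $j$ takes time $O(m_j)$, apart from discarding the old blocks. Both costs are charged to the earlier additions of cuts.

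When the repairs are finished, every level has degree at most $D$, every block has at most $B$ children, and $|P_h|\le2$. We now recompute, from the bottom up, the tables of all blocks within distance $2^q$ from a block that was created or touched during the update. This suffices by Lemma~\ref{lem:touch}, and it takes time $(DB)^{O(1)}$ per created or touched block by Lemma~\ref{lem:cost}(i). One more application of that lemma gives the table of the partition with one block, which decides $\Phi$.

The total time for $N$ updates is therefore
\[
O\Bigl((DB)^{\kappa_1}\Bigl(Nh+\sum_{i=1}^hA_i\,(i-f(i))\Bigr)\Bigr),
\]
where $\kappa_1$ depends only on $q$. In part (i), we have $D,B=O(\log h)$, $A_i\le5N$ and $\sum_i2^{\nu(i)}\le gh$. The total is $O(Nh(\log h)^\kappa)$ with $\kappa=2\kappa_1+1$. In part (ii), $D$ and $B$ are constants and $\sum_iA_i=O(N)$, so the total is $O(Nh)$. Since $h=O(\log N)$, global rebuilding completes the proof.
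\end{proof}

\section{Lower Bounds}\label{sec:lower}

We first observe that the bounds in Theorem~\ref{thm:finite} and Theorem~\ref{thm:general}(ii) are optimal in our model. The bound in Theorem~\ref{thm:general}(i) is optimal up to the power of $\log\log n$.

\begin{prop}
Maintaining whether a family of unit intervals has an intersecting pair requires amortized time $\Omega(\log n)$ per insertion, even for algebraic computation trees.
\end{prop}

\begin{proof}
The set of vectors $x\in\mathbb{R}^n$ for which the intervals $[x_i,x_i+1)$ are pairwise disjoint has $n!$ connected components. Ben-Or~\cite{Ben} proved that deciding membership in a subset of $\mathbb{R}^n$ with $M$ components requires depth $\Omega(\log M-n)$. So $n$ insertions take time $\Omega(n\log n)$.
\end{proof}

We next consider the range of our results. A class of representations that is closed under deleting intervals and avoids no permutation has all permutations among its diagrams, and FO model checking of these is AW[*]-hard~\cite{TwIV}. For sets of lengths, the same obstruction is visible in the graph itself.

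\begin{prop}\label{prop:infinite}
If $L$ is an infinite set of positive reals, then the class of $L$-interval graphs is not monadically dependent.
\end{prop}

\begin{proof}
Let $\pi$ be a permutation of $\{1,\dots,k\}$. Choose $\lambda_1<\dots<\lambda_k$ in $L$, and choose $\eta>0$ such that $(k+1)\eta$ is smaller than $\lambda_1$ and than all the differences $\lambda_{i+1}-\lambda_i$. The intervals
\[
u_j=[\,j\eta,\;j\eta+\lambda_{\pi(j)}),\qquad
x_i=[\,(i+\tfrac12)\eta-\lambda_1,\;(i+\tfrac12)\eta),\qquad
y_i=[\,\lambda_i,\;\lambda_i+\lambda_1)
\]
display $\pi$. Apply Lemma~\ref{lem:display}.
\end{proof}

FO model checking is AW[*]-hard on every hereditary class that is not monadically dependent~\cite{DMT24}. For finite $L$, the class of $L$-interval graphs has bounded twin-width and so is monadically dependent~\cite{Pos,TwI}. Together with Theorem~\ref{thm:static}, we obtain the following dichotomy.

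\begin{cor}
Let $L$ be a set of positive reals, and let the input be an $L$-interval graph without a representation. If $L$ is finite, then every FO property can be tested in linear time. If $L$ is infinite, then FO model checking is AW[*]-hard.
\end{cor}

Finally, Theorem~\ref{thm:static} accepts any representation of a graph from a monadically dependent class, and one may ask for the same in Theorem~\ref{thm:general}. This would give an almost linear algorithm for detecting triangles. Let $\CC_0$ be the class of colored interval graphs that become threshold graphs after deleting at most four vertices. It has bounded clique-width.

\begin{prop}
There is an FO sentence $\Phi$ with the following property. If $\Phi$ can be maintained on arbitrary representations of graphs from $\CC_0$ in amortized time $t(n)$, where $t$ is non-decreasing, then triangles in graphs with $m$ edges can be detected in time $O(m\,t(O(m)))$.
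\end{prop}

\begin{proof}
Let $H$ be a graph with vertex set $\{1,\dots,k\}$, with $m$ edges and no isolated vertices. For every ordered pair $(a,e)$ of adjacent vertices, insert a black interval $[a,k+1+e)$. For every vertex $e$, insert a white interval $[k+e+\frac12,k+e+\frac34)$. The black intervals form a clique, and the white ones are pairwise disjoint and have nested neighborhoods. So the graph is a threshold graph. Two black intervals have the same white neighbors exactly when they have the same $e$.

For each edge $ab$ of $H$ with $a<b$ in turn, insert the four red intervals $[z-\frac14,z-\frac18)$ and $[z+\frac18,z+\frac14)$ for $z\in\{a,b\}$, read the answer, and delete them again. A black interval has exactly three red neighbors if and only if it starts at $a$, and exactly one if and only if it starts at $b$. Let $\Phi$ state that there are black vertices of these two kinds with the same white neighbors. Then $\Phi$ holds exactly when $ab$ lies in a triangle. We have used $O(m)$ updates.
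\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AV} L.~Arge and J.~S. Vitter. Optimal external memory interval management. \emph{SIAM J. Comput.} 32, 2003.

\bibitem{Ben} M.~Ben-Or. Lower bounds for algebraic computation trees. \emph{STOC}, 1983.

\bibitem{BKS} C.~Berkholz, J.~Keppeler and N.~Schweikardt. Answering FO+MOD queries under updates on bounded degree databases. \emph{ACM Trans. Database Syst.} 43, 2018.

\bibitem{TwVIII} \'E.~Bonnet, D.~Chakraborty, E.~J. Kim, N.~K\"ohler, R.~Lopes and S.~Thomass\'e. Twin-width VIII: delineation and win-wins. arXiv:2204.00722, 2022.

\bibitem{TwIV} \'E.~Bonnet, U.~Giocanti, P.~Ossona de Mendez, P.~Simon, S.~Thomass\'e and S.~Toru\'nczyk. Twin-width IV: ordered graphs and matrices. \emph{STOC}, 2022.

\bibitem{TwV} \'E.~Bonnet, U.~Giocanti, P.~Ossona de Mendez and S.~Thomass\'e. Twin-width V: linear minors, modular counting, and matrix multiplication. arXiv:2209.12023, 2022.

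\bibitem{TwI} \'E.~Bonnet, E.~J. Kim, S.~Thomass\'e and R.~Watrigant. Twin-width I: tractable FO model checking. \emph{J. ACM} 69, 2022.

\bibitem{BL} K.~S. Booth and G.~S. Lueker. Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. \emph{J. Comput. Syst. Sci.} 13, 1976.

\bibitem{Bos} B.~Bosek, J.~Czy\.zewska, E.~Kipouridis, W.~Nadara, M.~Pilipczuk, K.~W\c{e}grzycki and A.~Zych-Pawlewicz. Dynamic data structures for twin-ordered matrices. arXiv:2602.18770, 2026.

\bibitem{Bro} G.~S. Brodal. Partially persistent data structures of bounded degree with constant update time. \emph{Nordic J. Comput.} 3, 1996.

\bibitem{CG} B.~Chazelle and L.~J. Guibas. Fractional cascading: I. A data structuring technique. \emph{Algorithmica} 1, 1986.

\bibitem{DR} P.~F. Dietz and R.~Raman. Persistence, amortization and randomization. \emph{SODA}, 1991.

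\bibitem{DS} P.~F. Dietz and D.~D. Sleator. Two algorithms for maintaining order in a list. \emph{STOC}, 1987.

\bibitem{DMT24} J.~Dreier, N.~M\"ahlmann and S.~Toru\'nczyk. Flip-breakability: a combinatorial dichotomy for monadically dependent graph classes. \emph{STOC}, 2024.

\bibitem{DMT26} J.~Dreier, N.~M\"ahlmann and S.~Toru\'nczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143, 2026.

\bibitem{DT} Z.~Dvo\v{r}\'ak and V.~T\r{u}ma. A dynamic data structure for counting subgraphs in sparse graphs. \emph{WADS}, 2013.

\bibitem{Fen} P.~M. Fenwick. A new data structure for cumulative frequency tables. \emph{Softw. Pract. Exp.} 24, 1994.

\bibitem{Pos} J.~Gajarsk\'y, P.~Hlin\v{e}n\'y, D.~Lokshtanov, J.~Obdr\v{z}\'alek, S.~Ordyniak, M.~S. Ramanujan and S.~Saurabh. FO model checking on posets of bounded width. \emph{FOCS}, 2015.

\bibitem{GPPT} J.~Gajarsk\'y, M.~Pilipczuk, W.~Przybyszewski and S.~Toru\'nczyk. Twin-width and types. arXiv:2206.08248, 2022.

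\bibitem{GHK} R.~Ganian, P.~Hlin\v{e}n\'y, D.~Kr\'al', J.~Obdr\v{z}\'alek, J.~Schwartz and J.~Teska. FO model checking of interval graphs. \emph{Log. Methods Comput. Sci.} 11(4:11), 2015.

\bibitem{GKS} M.~Grohe, S.~Kreutzer and S.~Siebertz. Deciding first-order properties of nowhere dense graphs. \emph{J. ACM} 64, 2017.

\bibitem{GM} S.~Guillemot and D.~Marx. Finding small patterns in permutations in linear time. \emph{SODA}, 2014.

\bibitem{Kor} T.~Korhonen. Dynamic treewidth in logarithmic time. \emph{FOCS}, 2025.

\bibitem{MT} A.~Marcus and G.~Tardos. Excluded permutation matrices and the Stanley--Wilf conjecture. \emph{J. Combin. Theory Ser. A} 107, 2004.

\bibitem{Ove} M.~H. Overmars. \emph{The Design of Dynamic Data Structures}. LNCS 156, Springer, 1983.

\bibitem{See} D.~Seese. Linear time computable problems and first-order descriptions. \emph{Math. Structures Comput. Sci.} 6, 1996.

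\end{thebibliography}

\end{document}
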